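\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,xspace}
\spnewtheorem{RULE}{Reduction Rule}[section]{\bfseries}{\upshape}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\BPBVD}{\textsc{Bounded $\cP$-Block Vertex Deletion}\xspace}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}
\newcommand{\coll}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}
\newcommand{\ncoll}{\mathrm{NP}\not\subseteq\mathrm{coNP/poly}}

\title{Polynomial lower bounds on the number of vertices in kernels for feedback vertex set and bounded block deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A kernel is \emph{proper} if it does not increase the solution size $k$. \FVS has proper kernels with $\cO(k^2)$ vertices. Bonnet, Brettell, Kwon and Marx gave one with $\cO(k^2d^7)$ vertices for \BPBVD, where each remaining block must lie in $\cP$ and have at most $d$ vertices, and raised the question of improving the factor $k^2$. Assuming $\ncoll$, we prove that \FVS has no proper kernel with $\cO(k^{9/8-\eps})$ vertices. For every non-degenerate $\cP$ and every fixed $d\ge2$, no kernel that increases $k$ by at most a constant factor has $k^{1+o(1)}$ vertices. When $\cP$ consists of the subcubic blocks, the factor $k^2$ is optimal: no proper kernel has $k^{2-\eps}d^{\cO(1)}$ vertices.
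\end{abstract}

\section{Introduction}

Many vertex deletion problems restrict the \emph{blocks} of the remaining graph, that is, its maximal connected subgraphs without a cut vertex. The best known example is \FVS, where no block may have more than two vertices. Bonnet, Brettell, Kwon and Marx~\cite{BBKM} treated such problems together. Following them, we call a class $\cP$ \emph{block-hereditary} if it contains each block with an edge of each induced subgraph of each of its members. It is \emph{non-degenerate} if it contains $K_2$.

\medskip\noindent
\begin{tabular}{|p{0.97\linewidth}|}\hline
\BPBVD \hfill \textbf{Parameter:} $d$, $k$\\
\textbf{Input:} A graph $G$ and integers $d\ge1$ and $k\ge0$.\\
\textbf{Question:} Can we delete at most $k$ vertices from $G$ so that every remaining block with an edge belongs to $\cP$ and has at most $d$ vertices?\\ \hline
\end{tabular}\medskip

For non-degenerate $\cP$, the case $d=2$ is \FVS. If $\cP$ is also recognizable in polynomial time, the problem has a kernel with $\cO(k^2d^7)$ vertices~\cite{BBKM}. Its authors asked whether this can be improved, and noted that a bound linear in $k$ would give a linear-vertex kernel for \FVS. How few vertices a kernel for \FVS can have is a long-standing question in kernelization.

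Throughout, $k'$ denotes the solution size in the instance that a kernel outputs. A kernel is \emph{proper}~\cite{AF} if $k'\le k$. Some authors make this part of the definition of a kernel~\cite{Iwata}, and the kernels of~\cite{BBKM,Iwata,Thomasse} are all proper. This paper gives lower bounds on the number of vertices for proper kernels, and for kernels that increase $k$ moderately.

\paragraph{\bf Related Work.}
The number of vertices in kernels for \FVS went down from $\cO(k^{11})$~\cite{Burrage} to $\cO(k^3)$~\cite{BvD}, then to $4k^2$ by Thomass\'e~\cite{Thomasse} and to $2k^2+k$ by Iwata~\cite{Iwata}. Building on Fortnow and Santhanam~\cite{FS}, Dell and van Melkebeek~\cite{DvM} ruled out kernels with $\cO(k^{2-\eps})$ \emph{edges} unless $\coll$. This says nothing about kernels with $\cO(k)$ vertices, since these may be dense. A recent preprint~\cite{Sub} announces subquadratic vertex kernels and lower bounds for \FVS. We have not had access to its full text, so we cannot compare its statements with ours, and nothing below relies on it.

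Properness has been used for other kinds of lower bounds, namely for constant factors in linear kernels~\cite{CFKX} and for excluding polynomial kernels under $\mathrm{P}\ne\mathrm{NP}$~\cite{CFM,FFHKMN}. Closest in spirit to our work is the lower bound of Kratsch, Philip and Ray~\cite{KPR} on the number of points in kernels for \textsc{Point Line Cover}. They too show that an instance with few objects carries little information.

Fomin and Golovach~\cite{FG} recently showed that two inputs with the same compressed form can be used to prune the search tree of a formula. Our Lemma~\ref{lem:collision} combines their idea with hashing and with the isolation theorem of Valiant and Vazirani~\cite{VV}, which makes it sensitive to constant factors in the compressed length.

\paragraph{\bf Our Contribution.}
Our first result shows that the number of vertices must exceed $k$ by a polynomial factor. We know of no earlier bound of this form for \FVS.

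\begin{theorem}\label{thm:fvs}
Assume $\ncoll$, and let $c\ge1$.
\begin{enumerate}[\rm (i)]
\item For every $\eps>0$, \FVS has no kernel with $k'\le ck$ and $\cO(k^{1+1/(8c^2)-\eps})$ vertices, even if the output may be a multigraph. In particular, it has no proper kernel with $\cO(k^{9/8-\eps})$ vertices.
\item For every non-degenerate block-hereditary $\cP$ and every $d\ge2$ there is $\delta>0$ such that \BPBVD with this fixed value of $d$ has no kernel with $k'\le ck$ and $\cO(k^{1+\delta})$ vertices.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Assume $\ncoll$. For every non-degenerate block-hereditary $\cP$, every function $g$ and every $\eps>0$, \BPBVD has no kernel with $g(d)k^{9/8-\eps}$ vertices that increases neither $k$ nor $d$.
\end{corollary}

Our second result shows that the exponent of $k$ in the general kernel of~\cite{BBKM} is optimal among proper kernels. A graph is \emph{subcubic} if its maximum degree is at most three.

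\begin{theorem}\label{thm:tight}
Let $\cP$ be a block-hereditary class of bounded maximum degree that is recognizable in polynomial time and contains all subcubic blocks. Suppose that \BPBVD has a kernel with $\cO(k^ad^b)$ vertices and $k'=\cO(kd^{1/2-\eps})$, for some $a,b\ge0$ and $\eps>0$. Then $a\ge2$ and $b\ge1$, unless $\coll$.
\end{theorem}

Here the kernel may change $d$ arbitrarily. Both theorems concern deterministic kernels, and both need their bound on $k'$: we prove no polynomial lower bound beyond the known ones for unrestricted $k'$. For \FVS itself we do not determine the exponent, which for proper kernels lies between $9/8$ and $2$.

Both proofs compare two amounts of information. An instance of \FVS can hold about $\frac14k^2\log k$ bits that no polynomial-time algorithm can discard. On the other hand, an instance with $k^{1+\gamma}$ vertices can be reduced to about $2\gamma k^2\log k$ bits. So a proper kernel needs $\gamma\ge1/8$. For subcubic blocks the two amounts are roughly $k^2d$ and $k^2+n$, where $n$ is the number of vertices.

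\medskip
Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:collisions} develops the lower bound method, and Section~\ref{sec:degree} reduces degrees when $\cP$ has bounded degree. We prove Theorem~\ref{thm:fvs} and Corollary~\ref{cor:all} in Section~\ref{sec:fvs}, and Theorem~\ref{thm:tight} in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms have base two. Graphs are simple. Multigraphs have no loops and at most two edges between any two vertices, except that a kernel for \FVS may output any multigraph. Degrees count edges with multiplicity.

When $\cP$ and $d$ are given, $\Phi$ denotes the class of simple graphs in which each block with an edge is in $\cP$ and has at most $d$ vertices. It is closed under induced subgraphs, disjoint unions, and gluing two graphs at one vertex. No member of $\Phi$ has a $2$-connected subgraph with more than $d$ vertices. If $\cP$ is non-degenerate and $d\ge2$, then $\Phi$ contains all forests. A \emph{solution} of a multigraph $G$ is a set $S\subseteq V(G)$ with $G-S\in\Phi$. In particular, a solution contains an end of every double edge.

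\emph{Kernelization.} A \emph{kernel} is a deterministic polynomial-time algorithm that maps each instance to an equivalent instance whose size is bounded in terms of the parameters. We use three known results.

\begin{proposition}[Iwata {\cite[Section 3]{Iwata}}]\label{prop:iwata}
Given an instance $(G,k)$ of \FVS, possibly with loops and parallel edges, in polynomial time one can either answer \NO\ correctly, or compute an equivalent instance $(H,k^*)$ with $k^*\le k$, where $H$ is a multigraph with $V(H)\subseteq V(G)$ and maximum degree at most $2k^*$.
\end{proposition}

This is Algorithm~1 of~\cite{Iwata} without its early size test, run until no vertex has degree above twice the current parameter. None of its rules creates a vertex.

\begin{lemma}[Expansion lemma~\cite{Thomasse}, {\cite[Chapter 2]{book}}]\label{lem:expansion}
Let $\alpha\ge1$ be an integer. Consider a bipartite graph with parts $X\neq\emptyset$ and $Y$, where $|Y|\ge\alpha|X|$ and no vertex of $Y$ is isolated. In polynomial time one can find non-empty sets $X'\subseteq X$ and $Y'\subseteq Y$ with $N(Y')\subseteq X'$, and assign to each $x\in X'$ a set of $\alpha$ neighbors in $Y'$, so that these sets are pairwise disjoint.
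\end{lemma}

\begin{theorem}[Valiant and Vazirani~\cite{VV}]\label{thm:vv}
There is a randomized polynomial-time map on Boolean circuits with the following properties. Unsatisfiable circuits are always mapped to unsatisfiable circuits. A satisfiable circuit with $n$ inputs is mapped, with probability $\Omega(1/n)$, to a circuit with exactly one satisfying assignment.
\end{theorem}

\section{Collisions}\label{sec:collisions}

Our circuits consist of input gates, NOT gates, and AND and OR gates of fan-in two. The \emph{size} of a circuit is its number of gates. A \emph{locator} with address length $\nu$ is a circuit $\Gamma$ with $\nu+1$ distinct marked gates: one \emph{acceptance gate} and $\nu$ \emph{address gates}. An input is \emph{accepted} if it sets the acceptance gate to $1$. The locator \emph{hits} a set $T\subseteq\{0,1\}^\nu$ if some accepted input puts an element of $T$ on the address gates.

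We think of $T$ as a large table and of $\Gamma$ as a small search for one of its entries. The next lemma says that the table cannot be compressed at all.

\subsection{The Collision Lemma}

\begin{lemma}\label{lem:collision}
Suppose that for every sufficiently large power of two $q$ we have an integer $\nu=\cO(\log q)$, a family $\cT$ of subsets of $\{0,1\}^\nu$, and a map $f$. The map assigns a string $f(\Gamma,T)$ to each locator $\Gamma$ of address length $\nu$ and size at most $q$, and each $T\in\cT$. Suppose that $\nu$, membership in $\cT$, and $f$ are computable in time $q^{\cO(1)}$, and that for every such $\Gamma$,
\begin{enumerate}[\rm (i)]
\item if $f(\Gamma,T)=f(\Gamma,T')$, then $\Gamma$ hits $T$ if and only if it hits $T'$; and
\item $f(\Gamma,\cdot)$ takes fewer than $|\cT|$ values.
\end{enumerate}
Then $\coll$.
\end{lemma}

\begin{proof}
We first describe a nondeterministic polynomial-time verifier that accepts every unsatisfiable circuit and rejects every circuit with exactly one satisfying assignment. Let $\varphi$ be a circuit of size $s$ with $n$ inputs, where we may assume that $s$ is large. Let $q$ be the least power of two with $q\ge s^2$, and put $M=2^\nu=s^{\cO(1)}$.

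The verifier keeps a list $\Lambda$ of prefixes of assignments, which initially contains only the empty prefix. In round $i=1,\dots,n$ it replaces each prefix by its two extensions of length $i$. Then, while $|\Lambda|>M^2$, it does the following.
\begin{enumerate}[(1)]
\item Guess an affine map $h\colon\mathbb{F}_2^i\to\mathbb{F}_2^\nu$, and reject unless $h(\Lambda)=\mathbb{F}_2^\nu$.
\item Build the locator $\Gamma$ that accepts an input $w$ when $\varphi(w)=1$, and has address $h(w_1,\dots,w_i)$. Its size is $\cO(s\nu)$, and hence at most $q$.
\item Guess distinct $T,T'\in\cT$, and reject unless $f(\Gamma,T)=f(\Gamma,T')$.
\item Take an element $z$ of the symmetric difference of $T$ and $T'$, and remove from $\Lambda$ all prefixes $y$ with $h(y)=z$.
\end{enumerate}
After round $n$, it accepts if no assignment in $\Lambda$ satisfies $\varphi$. Step (4) removes at least one prefix and $|\Lambda|\le2M^2$ throughout, so the running time is polynomial.

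The guesses can always be made without rejecting. For step (3) this follows from (ii). For step (1), choose $h$ uniformly at random. Its values on $\Lambda$ are uniform and pairwise independent. By Chebyshev's inequality, a fixed element of $\mathbb{F}_2^\nu$ is missed with probability at most $M/|\Lambda|<1/M$. So some $h$ misses no element. Hence every unsatisfiable circuit has an accepting run.

Now let $w^*$ be the only satisfying assignment of $\varphi$. Then $\Gamma$ hits a set precisely when the set contains $h(w^*_1,\dots,w^*_i)$. By (i), this address lies in both or neither of $T$ and $T'$, so it differs from $z$. Thus the prefix of $w^*$ is never removed, and every run rejects.

By Theorem~\ref{thm:vv} and a union bound, for each encoding length there is a list of polynomially many random strings such that every satisfiable circuit of that length is mapped to a uniquely satisfiable circuit by at least one of them. With this list as advice, we run the verifier on all images of the input and accept if all runs accept. This puts circuit unsatisfiability in $\mathrm{NP/poly}$.\qed
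\end{proof}

\subsection{Simulating a Circuit by Conflicts}\label{sec:simulate}

Consider a circuit with an acceptance gate and some pairwise disjoint lists of gates, called \emph{ports}. We define disjoint sets of vertices, called \emph{groups}. Each vertex stands for an assignment to a few gates.
\begin{itemize}
\item Each gate has a group, with one vertex for each assignment to the gate and its predecessors that respects the rule of the gate. For the acceptance gate we keep only the assignments that set it to $1$. These groups have between one and four vertices.
\item Each port has a group, with one vertex for each assignment to the gates of the port. These vertices are called \emph{terminals}.
\end{itemize}
Two vertices are \emph{in conflict} if they belong to the same group or give different values to some gate. A \emph{selection} consists of one vertex from each group, no two of them in conflict. Selections correspond exactly to accepted inputs, and the terminals in a selection are the values that the input produces at the ports. We put
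\[k_0=\sum_{X\text{ a group}}(|X|-1).\]
Then $k_0$ is at most the number of terminals plus three times the size of the circuit. A set that meets every conflicting pair contains at least $|X|-1$ vertices of each group $X$. If it contains no more than this from any group, the remaining members of the groups form a selection.

Conflicts are easy to enforce in a graph.

\begin{lemma}\label{lem:conflict}
Let $\cP$ be non-degenerate and let $d\ge2$. Let $\cC$ be a set of non-adjacent pairs in a graph $G_0$. Obtain $G$ by adding, for each $\{x,y\}\in\cC$, the edge $xy$ and a path from $x$ to $y$ with $d-1$ new inner vertices. Then $G$ has a solution of size at most $k$ if and only if $G_0$ has a solution of size at most $k$ that meets every pair in $\cC$.
\end{lemma}

\begin{proof}
If a solution $S$ of $G_0$ meets every pair, then $G-S$ is $G_0-S$ with some pendant or isolated paths added. Conversely, a solution $S$ of $G$ meets each of the added cycles, as they have $d+1$ vertices. Replace each new vertex in $S$ by a member of the corresponding pair. The resulting set $S'$ meets every pair, and $G_0-S'$ is an induced subgraph of $G-S$.\qed
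\end{proof}

\section{Degree Reduction}\label{sec:degree}

In this section $\cP$ is a block-hereditary class, recognizable in polynomial time, whose members have maximum degree at most $\Delta$, where $\Delta\ge2$. We prove an analogue of Proposition~\ref{prop:iwata} whose constant does not depend on $d$. The argument adapts the sunflower and expansion rules of~\cite{BBKM}, which go back to~\cite{Thomasse}.

\begin{proposition}\label{prop:degree}
Let $C=8(\Delta+1)^4$. Given an instance $(G,d,k)$, in polynomial time one can either answer \NO\ correctly, or compute an equivalent instance $(H,d,k^*)$ with $k^*\le k$, where $H$ is a multigraph with $V(H)\subseteq V(G)$ and maximum degree at most $C(k^*+1)$.
\end{proposition}

The degree bound on $\cP$ has two consequences.
\begin{enumerate}[(P1)]
\item A graph in $\Phi$ with $n$ vertices has at most $\Delta n$ edges. Indeed, a block $B$ has at most $\Delta(|V(B)|-1)$ edges, and the numbers $|V(B)|-1$ sum to at most $n$.
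\item If $v\notin S$ and a connected subgraph of $G-S-v$ contains $\Delta+1$ neighbors of $v$, then $S$ is not a solution. Indeed, the edges from $v$ to these neighbors lie in one block.
\end{enumerate}

The next lemma is a version of the packing and covering statement for trees in~\cite{BBKM}. We include a proof because we need each tree to contain many vertices of $A$.

\begin{lemma}\label{lem:trees}
Let $m\ge3$, $k\ge0$ and $A\subseteq V(G)$. In polynomial time one can find either $k+1$ disjoint trees in $G$, each containing at least $m$ vertices of $A$, or a set $Z$ with $|Z|\le4m^2(k+1)$ such that each component of $G-Z$ contains fewer than $m$ vertices of $A$.
\end{lemma}

\begin{proof}
Starting from the empty graph, we grow a forest $F$ of maximum degree at most $m$. All its leaves are in $A$, and each of its components contains at least $m$ vertices of $A$. Let $Z$ consist of $V(F)\cap A$ and the vertices of degree at least three in $F$. Then $|Z|\le2|V(F)\cap A|$.

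Suppose that a component $Q$ of $G-Z$ contains $m$ vertices of $A$. If $Q$ is disjoint from $F$, add to $F$ a minimal tree in $Q$ containing these $m$ vertices. Otherwise add a shortest path in $Q$ from $A$ to $F$. This path starts outside $F$ and ends at a vertex of degree two in $F$. Both steps preserve the properties of $F$ and increase $|V(F)\cap A|$. If no such $Q$ exists while $|V(F)\cap A|<2m^2(k+1)$, we return $Z$.

Otherwise we reach $|V(F)\cap A|\ge2m^2(k+1)$. Root each component of $F$, and repeatedly cut off a minimal rooted subtree with at least $m$ vertices of $A$. Such a subtree has at most $1+m(m-1)\le m^2$ vertices of $A$. A component yields $t\ge1$ trees and leaves fewer than $m$ vertices of $A$ unused, so it has at most $2tm^2$ vertices of $A$. We therefore obtain at least $k+1$ trees.\qed
\end{proof}

Let $v$ be a vertex of degree more than $C(k+1)$ in the current multigraph $G$. Apply Lemma~\ref{lem:trees} to $G-v$ with $A=N(v)$ and $m=\Delta+1$. If it returns a set $Z$, consider the components $Q$ of $G-v-Z$ that contain a neighbor of $v$. Call $Q$ \emph{good} if $G[V(Q)\cup\{v\}]\in\Phi$, and \emph{bad} otherwise. We apply the first of the following rules that is applicable.

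\begin{RULE}\label{r1}
If the lemma returns $k+1$ trees, or there are more than $k$ bad components, delete $v$ and decrease $k$ by one.
\end{RULE}

This is safe. A set of at most $k$ vertices misses one of the trees or bad components, so it must contain $v$ to be a solution. For the trees this is (P2).

\begin{RULE}\label{r2}
If a good component has no neighbor in $Z$, delete it.
\end{RULE}

This is safe because $\Phi$ is closed under induced subgraphs and under gluing at $v$.

Suppose that neither rule applies. There are at most $2|Z|$ edges from $v$ to $Z$, at most $2\Delta k$ to bad components, and at most $\Delta$ to each good component. Since
\[2|Z|+2\Delta k+\Delta(\Delta+1)|Z|\le C(k+1),\]
there are more than $(\Delta+1)|Z|$ good components. Each has a neighbor in $Z$, so $Z\ne\emptyset$. Lemma~\ref{lem:expansion} gives a non-empty set $Z'\subseteq Z$ and a set $\cQ$ of good components whose neighbors in $Z$ all lie in $Z'$. It also gives each $z\in Z'$ its own $\Delta+1$ adjacent components in $\cQ$. Let $W$ be the set of vertices of the components in $\cQ$.

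\begin{RULE}\label{r3}
Delete all edges between $v$ and $W$, and join $v$ to each vertex of $Z'$ by exactly two edges.
\end{RULE}

\begin{lemma}
Reduction Rule~\ref{r3} is safe.
\end{lemma}

\begin{proof}
Let $G'$ be the result. The multigraphs $G$ and $G'$ have the same solutions containing $v$.

Let $S$ be a solution of $G'$ with $v\notin S$. Then $Z'\subseteq S$. So $G-S$ is obtained from $G'-S-W$ by gluing at $v$ the graphs $G[V(Q)\cup\{v\}]-S$ for $Q\in\cQ$. All of these are in $\Phi$, so $S$ is a solution of $G$.

Let $S$ be a solution of $G$ with $v\notin S$. By (P2), for each $z\in Z'\setminus S$ the set $S$ meets one of the components assigned to $z$. Hence $S'=(S\setminus W)\cup Z'$ satisfies $|S'|\le|S|$. The graph $G'-S'$ is the disjoint union of the components in $\cQ$ and an induced subgraph of $G-S$, so it is in $\Phi$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:degree}]
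Apply the rules while some vertex has degree more than $C(k+1)$, and answer \NO\ if $k$ becomes negative. Rule~\ref{r3} deletes at least $3|Z'|$ edges and adds at most $2|Z'|$. So every rule decreases $|V(G)|+|E(G)|$, and none adds a vertex.\qed
\end{proof}

\section{A Polynomial Lower Bound for Feedback Vertex Set}\label{sec:fvs}

Fix a non-degenerate block-hereditary class $\cP$ and an integer $d\ge2$. The reader interested only in \FVS may take $d=2$.

\subsection{Storing a Table in Long Cycles}

Fix an integer $t\ge3$. For a large power of two $q$, put $N=q^t$ and $\ell=N/q^2$. We use addresses with three parts,
\[\bigl(i,\,(x,j),\,y\bigr)\in[N]\times([q]\times[\ell])\times[N/q],\]
written in binary with $\cO(\log q)$ bits. A function $p\colon[N]\times[q]\times[N/q]\to[\ell]$ defines the set of addresses
\[T_p=\{(i,(x,j),y): j=p(i,x,y)\}.\]
Let $\cT$ be the family of all sets $T_p$. Distinct functions define distinct sets, so
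\begin{equation}\label{eq:tables}
\log|\cT|=N^2\log\ell=(1-2/t)N^2\log N.
\end{equation}

\begin{proposition}\label{prop:store}
Given a locator $\Gamma$ of size at most $q$ and a set $T\in\cT$, in time $q^{\cO(1)}$ one can build a graph $G$ and an integer $k\le2N+2N/q+3q$ such that $G$ has a solution of size at most $k$ if and only if $\Gamma$ hits $T$.
\end{proposition}

\begin{proof}
Let $T=T_p$. Take the three parts of the address as ports, and form the groups of Section~\ref{sec:simulate}. Denote the terminals of the three ports by $r_i$, $u_{x,j}$ and $v_y$. The graph $G_0$ contains the vertices of all groups, and the following.
\begin{enumerate}[(1)]
\item For each $(x,y)\in[q]\times[N/q]$, a cycle $C_{x,y}$ with vertices $c_{x,y}^0,c_{x,y}^1,\dots,c_{x,y}^\ell$. There are $N$ such cycles.
\item The edges $u_{x,j}c_{x,y}^j$ and $v_yc_{x,y}^0$, for all $x$, $y$ and all $j\in[\ell]$.
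\item For each $u_{x,j}$ and each $v_y$, a path between them with $d$ new inner vertices.
\end{enumerate}
Let $\cC$ consist of the conflicting pairs and of the pairs $\{r_i,c_{x,y}^{p(i,x,y)}\}$ for all $i,x,y$. Let $G$ be the graph of Lemma~\ref{lem:conflict}, and put $k=k_0+N$. There are $N+2N/q$ terminals, which gives the bound on $k$.

Suppose that an accepted input has address $(i,(x,j),y)\in T_p$. Let $S$ consist of all group vertices outside the corresponding selection, and of the vertex $c_{x',y'}^{p(i,x',y')}$ of each cycle $C_{x',y'}$. Then $|S|=k$, and $S$ meets every pair in $\cC$. In $G_0-S$ each cycle has become a path. The only group vertices that can still have neighbors are $u=u_{x,j}$ and $v=v_y$. Each of them has at most one neighbor on each cycle, and only $C_{x,y}$ is adjacent to both in $G_0$. On that cycle the neighbor of $u$ is deleted, because $j=p(i,x,y)$. So each of the $N$ paths is joined to $\{u,v\}$ by at most one edge. Of the paths in (3), only the one between $u$ and $v$ keeps both ends. Hence $G_0-S$ is a forest.

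Conversely, let $S$ be a solution of $G_0$ of size at most $k$ that meets every pair in $\cC$. For large $q$ we have $\ell\ge d$, so $S$ meets every cycle $C_{x,y}$. The groups and these cycles are disjoint. So $S$ contains exactly one vertex of each cycle, all but one vertex of each group, and nothing else. The remaining group vertices form a selection. Thus some accepted input has an address $(i,(x,j),y)$ with $r_i,u_{x,j},v_y\notin S$. As $r_i\notin S$, the vertex deleted from $C_{x,y}$ is $c_{x,y}^{p(i,x,y)}$. If $j\ne p(i,x,y)$, then $C_{x,y}-S$ contains a path from $c_{x,y}^0$ to $c_{x,y}^j$. Together with the path in (3) between $u_{x,j}$ and $v_y$, it gives a cycle with more than $d$ vertices in $G_0-S$. This is impossible, so the address is in $T_p$.\qed
\end{proof}

\subsection{Counting Instances with Few Vertices}

Fix positive integers $A,D,\Delta$ and a number $0<\gamma<1$. For a large integer $\kappa$, put
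\[n=\lfloor A\kappa^{1+\gamma}\rfloor,\qquad \theta=\kappa/\lceil\log\kappa\rceil^2,\qquad m=D\kappa^2+\Delta n.\]
A multigraph on a vertex set $[n']$ with $n'\le n$ is \emph{plausible} if it has at most $m$ edges, and at most $\kappa\theta+\Delta n$ of its edges have both ends of degree at most $\theta$.

\begin{lemma}\label{lem:count}
As $\kappa\to\infty$, there are at most $2^{(D\gamma+o(1))\kappa^2\log\kappa}$ plausible multigraphs.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of degree more than $\theta$, so $|X|\le2m/\theta$. There are at most $(n+1)2^n=2^{o(\kappa^2)}$ choices for $n'$ and $X$. The edges with no end in $X$ can be listed in at most $(n^2+1)^{\kappa\theta+\Delta n}=2^{o(\kappa^2)}$ ways.

The edges with an end in $X$ form a subset of size at most $m$ of a set of at most $R=4mn/\theta$ possible edges, where each pair counts twice. As $R\ge m$, there are at most $(eR/m)^m=(4en/\theta)^m$ such subsets. Finally, $m=(D+o(1))\kappa^2$ and $\log(4en/\theta)=(\gamma+o(1))\log\kappa$.\qed
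\end{proof}

\begin{proof}[of Theorem~\ref{thm:fvs}]
For (i), put $d=2$, $\Delta=1$ and $D=2$; we will reduce degrees with Proposition~\ref{prop:iwata}. For (ii), we may discard the members of $\cP$ with more than $d$ vertices. Then Section~\ref{sec:degree} applies with $\Delta=d$. We put $D=2C$ and will reduce degrees with Proposition~\ref{prop:degree}. In both cases a graph in $\Phi$ with at most $n$ vertices has at most $\Delta n$ edges.

It suffices to show that a kernel with $k'\le ck$ and at most $Ak^{1+\gamma}$ vertices implies $\coll$ whenever
\[0<\gamma<\frac1{4Dc^2}.\]
We may assume that $c$ and $\gamma$ are rational. Choose $t\ge3$ with $1-2/t>4Dc^2\gamma$, and put $\kappa=\lceil c(2N+2N/q+3q)\rceil=(2c+o(1))N$.

Define $f(\Gamma,T)$ as follows. Build the instance of Proposition~\ref{prop:store}, apply the kernel, and then reduce degrees. If the answer is \NO, let $f(\Gamma,T)=\NO$. Otherwise we have an equivalent instance $(H,k^*)$ with $k^*\le\kappa$, at most $n$ vertices, and maximum degree at most $D\kappa$. Number the vertices of $H$ consecutively. Let $f(\Gamma,T)=(H,k^*)$ if $H$ is plausible, and $f(\Gamma,T)=\NO$ if it is not.

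If $H$ has a solution $S$ of size at most $k^*$, then $H$ is plausible. Indeed, at most $D\kappa^2$ edges meet $S$, at most $\kappa\theta$ of these have both ends of degree at most $\theta$, and $H-S$ has at most $\Delta n$ edges. Hence $f(\Gamma,T)$ determines whether $\Gamma$ hits $T$. This is condition (i) of Lemma~\ref{lem:collision}.

By Lemma~\ref{lem:count}, the logarithm of the number of values of $f$ is at most
\[(D\gamma+o(1))\kappa^2\log\kappa=(4Dc^2\gamma+o(1))N^2\log N.\]
By~\eqref{eq:tables} and the choice of $t$, this is less than $\log|\cT|$ for large $q$. So condition (ii) holds too, and Lemma~\ref{lem:collision} gives $\coll$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:all}]
Run such a kernel on instances with $d=2$, which are instances of \FVS. An output with $d=2$ is again an instance of \FVS. An output with $d=1$ is an instance of \textsc{Vertex Cover}, and becomes an instance of \FVS when every edge is doubled. This contradicts Theorem~\ref{thm:fvs}(i) with $c=1$.\qed
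\end{proof}

\section{A Tight Lower Bound for Blocks of Bounded Degree}\label{sec:tight}

Let $\cP$ be as in Theorem~\ref{thm:tight}. We now store almost $d$ bits for each pair of terminals, inside a gadget that is attached to the terminals by few edges. The gadgets are placed on lines over a finite field, in the spirit of the packing constructions of~\cite{DM,DvM}.

\subsection{Storing a Table in Ladders}

Fix a rational $\eta>0$. For a large power of two $q$, put $\lambda=\lceil\eta\log q\rceil$ and $L=2^\lambda$. An address is a pair $(\mu,\tau)$, where $\mu=(\mu_0,\mu_1)\in\mathbb{F}_q^2$ is called a \emph{line} and $\tau\in\{0,\dots,L-1\}$. Write $\tau=\sum_{i=0}^{\lambda-1}2^i\tau_i$ in binary. Let $\cT$ be the family of all sets of addresses, so $\log|\cT|=q^2L\ge q^{2+\eta}$.

\begin{proposition}\label{prop:ladder}
Given a locator $\Gamma$ of size at most $q$ and a set $T\in\cT$, in time $q^{\cO(1)}$ one can build an instance $(G,d,k)$ with $d=\Theta(q^\eta)$ and $k=\cO(q\log q)$ that is a \YES-instance if and only if $\Gamma$ hits $T$.
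\end{proposition}

\begin{proof}
We use six \emph{heavy} ports, and one \emph{light} port for each $i\in\{0,\dots,\lambda-1\}$. Give these $\lambda+6$ ports distinct labels $\iota\in\mathbb{F}_q$. Extend $\Gamma$ by $\cO(\log^3q)$ gates so that, on address $(\mu,\tau)$, a heavy port carries $\mu_0+\iota\mu_1$, and light port $i$ carries $(\mu_0+\iota\mu_1,\tau_i)$. Form the groups of Section~\ref{sec:simulate} and put $k=k_0+1=\cO(q\log q)$.

A terminal \emph{lies on} the line $\mu$ if its field element is $\mu_0+\iota\mu_1$, where $\iota$ is the label of its port. Each line has one terminal of each heavy port and two terminals of each light port. Two terminals of different ports lie on exactly one common line. Put
\[s=\lambda+4,\qquad w=2s+2L,\qquad B=2w,\qquad d=3B+2s+4(L-1).\]
Then $2B\le d<4B$.

\emph{The gadget of a line $\mu$.} Take two new paths with $w$ vertices each, called the top and the bottom. \emph{Column} $j$ consists of their $j$th vertices. A \emph{rung} is an edge joining the two vertices of a column. An \emph{ear of weight $g$} is a path joining them that has $g$ inner vertices, of which one is a terminal and the others are new. The columns are equipped as follows.
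\begin{enumerate}[(1)]
\item Columns $1$ and $w$ have rungs.
\item Columns $2,\dots,s$ have one ear each. Three ears of weight $B$ pass through the terminals on $\mu$ of the first three heavy ports. For each $i$, an ear of weight $4\cdot2^i$ passes through the terminal on $\mu$ of light port $i$ with bit $0$.
\item Columns $w-s+1,\dots,w-1$ have one ear each. Three ears of weight $B$ pass through the terminals on $\mu$ of the other three heavy ports. For each $i$, an ear of weight $4\cdot2^i$ passes through the terminal on $\mu$ of light port $i$ with bit $1$.
\item For each $\tau\in\{0,\dots,L-1\}$, column $s+2\tau+1$ has a rung. Column $s+2\tau+2$ has a rung if and only if $(\mu,\tau)\notin T$.
\end{enumerate}
The two paths and the rungs form the \emph{ladder} of $\mu$, a $2$-connected graph with $B$ vertices. Every ear has weight at most $B$, the gadget is subcubic, and different gadgets share only terminals. Let $G_0$ consist of all group vertices and all $q^2$ gadgets. Let $\cC$ be the set of conflicting pairs, and let $G$ be the graph of Lemma~\ref{lem:conflict}.

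Consider a selection with address $(\mu,\tau)$. Call an ear \emph{active} if its terminal is selected. In the gadget of $\mu$, the active ears in (2) have total weight $3B+4(L-1-\tau)$, and those in (3) have total weight $3B+4\tau$. Put $y=s+2\tau+1$. A direct count gives the following.
\begin{itemize}
\item[$(*)$] Columns $1,\dots,y-1$ and their active ears contain exactly $d$ vertices. The same holds for columns $y+2,\dots,w$ and their active ears.
\end{itemize}

\emph{If $\Gamma$ hits $T$, there is a solution.} Take a selection with address $(\mu,\tau)\in T$. Let $S$ consist of the unselected group vertices and the top vertex of column $y$ in the gadget of $\mu$. Then $|S|=k$, and $S$ meets every pair in $\cC$.

Every other gadget contains at most one selected terminal, so in $G_0-S$ it meets the rest of the graph in at most one vertex. Hence each block of $G_0-S$ with an edge lies in one gadget, and is therefore subcubic. Inactive ears have become pendant paths. So in a gadget other than that of $\mu$, a block has at most $2B\le d$ vertices. In the gadget of $\mu$, column $y$ has lost its top vertex and column $y+1$ has no rung. So every $2$-connected subgraph lies in one of the two parts described in $(*)$. Thus $S$ is a solution of $G_0$.

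\emph{If there is a solution, $\Gamma$ hits $T$.} Let $S$ be a solution of $G_0$ of size at most $k_0+1$ that meets every pair in $\cC$.

Suppose first that $S$ contains a whole group. Then $S$ contains only group vertices and misses exactly one vertex of every other group. So five terminals from different heavy ports are outside $S$. If they lie on one line, its ladder and their five ears form a $2$-connected subgraph of $G_0-S$ with $6B>d$ vertices. Otherwise, three of them do not lie on a common line. For each two of these three, take the ladder of their common line together with their two ears. This gives three $2$-connected graphs with $3B$ vertices each, which pairwise meet in three distinct terminals. Their union is $2$-connected and has more than $d$ vertices. Both cases are impossible.

So $S$ misses exactly one vertex of each group, and contains at most one vertex outside the groups. The missed vertices form a selection; let $(\mu,\tau)$ be its address. Suppose that $(\mu,\tau)\notin T$. Then columns $y$ and $y+1$ of the gadget of $\mu$ both have rungs. Columns $1,\dots,y$ with their active ears form a $2$-connected subgraph, and so do columns $y+1,\dots,w$. These two subgraphs are disjoint and contain no unselected group vertex. By $(*)$ each has $d+2$ vertices, so $S$ needs two vertices outside the groups to meet both. This contradiction shows that $(\mu,\tau)\in T$.\qed
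\end{proof}

\subsection{The Lower Bound}

\begin{proof}[of Theorem~\ref{thm:tight}]
We may assume that $\eps\le1/2$. Suppose that $a<2$ or $b<1$. Then there is a rational $\eta>0$ with
\[a+\eta b<2+\eta:\]
take $\eta$ small in the first case and large in the second. Let $\Delta$ bound the degrees in $\cP$.

Define $f(\Gamma,T)$ as follows. Build the instance of Proposition~\ref{prop:ladder} and apply the kernel. This gives an instance $(G',d',k')$ with $n'$ vertices, where we may assume that $d'\le n'+1$. Apply Proposition~\ref{prop:degree}. If it answers \NO, let $f(\Gamma,T)=\NO$. Otherwise it returns an instance $(H,d',k^*)$. If $H$ has more than $Ck^*(k^*+1)+\Delta n'$ edges, then by (P1) this is a \NO-instance, and we again let $f(\Gamma,T)=\NO$. In the remaining case, $f(\Gamma,T)$ is the instance itself, with its vertices numbered consecutively and its edges listed.

The value $f(\Gamma,T)$ determines whether $\Gamma$ hits $T$. Its length in bits is
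\[\cO\bigl((k'^2+n'+1)\log q\bigr)\le\bigl(q^{2+\eta(1-2\eps)}+q^{a+\eta b}\bigr)(\log q)^{\cO(1)}=o(q^{2+\eta}).\]
Since $\log|\cT|\ge q^{2+\eta}$, the map $f$ takes fewer than $|\cT|$ values for large $q$. Lemma~\ref{lem:collision} gives $\coll$.\qed
\end{proof}

For \FVS, the exponent $9/8$ is one plus the ratio of two constants: the $1/4$ of Proposition~\ref{prop:store} and the $2$ of Proposition~\ref{prop:iwata}. If the amount of information that can be stored and the amount that must be kept were shown to have the same constant, our argument would rule out proper kernels with $\cO(k^{2-\eps})$ vertices. We leave this open.

\end{document}
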